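\documentclass[11pt,a4paper]{amsart}
\usepackage{mathtools,amssymb,amsthm,bm}
\usepackage{geometry}
\usepackage{enumitem}
\setenumerate[1]{label={\upshape(\arabic*)},nosep}
\setitemize{nosep}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\xr}{\xrightarrow}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bC}{\bm{C}}
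\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\nil}{nil}

\begin{document}
\title[The decomposition theorem for perfectoid towers]
{An elementary proof and a correction of the decomposition theorem for perfectoid towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Hayashi's decomposition theorem for perfectoid towers, in a corrected form, directly from the axioms. One computation of an annihilator replaces the reduction to positive characteristic by tilting. The correction is necessary: the original fiber product formulas fail for a perfectoid tower arising from $\Z_p[[x]]/(p(x^2-p))$. We identify the correct base of the fiber product, and show that the original formulas hold exactly when this base is reduced.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Perfectoid towers, due to S.~Ishiro, K.~Nakazato and K.~Shimomoto \cite{INS25}, make tilting available for certain Noetherian rings of mixed characteristic. The rings in such a tower may have $p$-torsion, and one would like to split this torsion off. The model is the following result on perfectoid rings, which we recall only as motivation.

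\begin{proposition}[{\cite[Remark 8.9]{Lau18}, \cite[\S2.1.3]{CS24}}]
\label{prop:ring}
The quotient $\wt{A}$ of a perfectoid ring $A$ by its $p$-power torsion is perfectoid, and $A$ is the fiber product of $\wt{A}$ and $(A/pA)_\red$ over $(\wt{A}/p\wt{A})_\red$. The same holds with $A^\flat$ and $(\wt{A})^\flat$ in place of $A$ and $\wt{A}$, the two reduced rings being unchanged.
\end{proposition}

A decomposition of perfectoid rings along arbitrary ideals was recently obtained by R.~Ishizuka and L.~Navarro Chafloque \cite{IN26}.

Now let $\bR=\{R_i\}_{i\geq0}$ be a perfectoid tower arising from a pair $(R,I_0)$, with tilt $\bR^\flat$ (Definitions \ref{def:tower} and \ref{def:tilt}). Write $T_i\subset R_i$ for the ideal of $I_0$-power torsion elements, and define three quotient towers $\wt{\bR}$, $\bB$, $\bC$ by
\begin{equation}
\label{eq:towers}
\wt{R_i}\coloneqq R_i/T_i,\qquad
B_i\coloneqq (R_i/I_0R_i)_\red,\qquad
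C_i\coloneqq R_i/\bigl(T_i+\sqrt{I_0R_i}\bigr).
\end{equation}
Thus $\bC_\red=(\wt{\bR}/I_0\wt{\bR})_\red$. The main theorem of K.~Hayashi's paper \cite[Theorem 3.1]{Ha26a} states that $\wt{\bR}$ is a perfectoid tower, that $\bB$ and $\bC_\red$ are perfect towers, and that the canonical maps
\begin{equation}
\label{eq:alpha}
\alpha\colon\bR\to\wt{\bR}\times_{\bC_\red}\bB,\qquad
\alpha^\flat\colon\bR^\flat\to(\wt{\bR})^\flat\times_{\bC_\red}\bB
\end{equation}
are isomorphisms.

Our aim is a short proof of this theorem. However, \emph{its last assertion is false as stated}: the fiber products must be taken over $\bC$, which need not be reduced. We prove the other assertions as they stand and the corrected decompositions with no extra hypothesis, and we determine exactly when the maps \eqref{eq:alpha} are isomorphisms.

\begin{theoremA}[Theorem \ref{thm:main}]
\label{thm:A}
For every perfectoid tower $\bR$, the tower $\wt{\bR}$ is perfectoid, the towers $\bB$ and $\bC_\red$ are perfect, and
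\[
\bR\xr{\cong}\wt{\bR}\times_{\bC}\bB,\qquad
\bR^\flat\xr{\cong}(\wt{\bR})^\flat\times_{\bC}\bB.
\]
The maps $\alpha$ and $\alpha^\flat$ are injective and induce isomorphisms on inductive limits. Each of them is an isomorphism of towers if and only if the ring $C_0$ is reduced.
\end{theoremA}

\begin{theoremA}[Example \ref{ex:counter}]
\label{thm:B}
There is a perfectoid tower arising from $\bigl(\Z_p[[x]]/(p(x^2-p)),\,(p)\bigr)$ for which neither $\alpha$ nor $\alpha^\flat$ is surjective at any level.
\end{theoremA}

Let us compare our proof with the original one. The essential point in both is that the transition maps of $\wt{\bR}$ are injective modulo $I_0$. In \cite[Theorem 2.12]{Ha26a} this is shown after replacing $\bR$ by its tilt. That step rests on the main results of \cite{INS25}: the tilt is again a perfectoid tower, and it has the same torsion and the same residue rings as $\bR$. The second decomposition is then approached by computing $(\wt{\bR})^\flat$ and the tilts of its perfectoid pillars. The treatment by conormal cones in \cite[Proposition 3.2]{Ha26b} quotes the injectivity from \cite{Ha26a}.

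We use none of these results. Instead we observe that the Frobenius projection $F_i$ satisfies
\[
F_i(x)\text{ lies in the image of }T_i\iff I_1^{p-1}x=0
\qquad(x\in R_{i+1}/I_0R_{i+1}).
\]
An injective transition map preserves and reflects the right-hand condition, and the required injectivity follows at once (Proposition \ref{prop:key}). The decomposition of the tilt is then just a projective limit of decompositions modulo $I_0$. No cited result enters our proofs.

Two of the ingredients come from earlier work. The absence of nilpotent torsion elements (Lemma \ref{lem:nil}) is used in \cite{Ha26a}, where it is attributed to the proof of \cite[Lemma 3.47]{INS25}. The cancellation step in Proposition \ref{prop:key}~(1) is performed inside the tilt in the proof of \cite[Theorem 2.12]{Ha26a}; see also \cite[Lemma 2.2]{Ha26b}. What we add is that it can be performed in the tower itself, where it characterizes the torsion.

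\medskip\noindent
\textbf{Notations and conventions.}
\begin{itemize}
\item Rings are commutative with $1$, and $p$ is a fixed prime.
\item We write $\nil(A)$ for the nilradical of $A$, and $A_\red=A/\nil(A)$.
\item The $p$-th power map of any $\F_p$-algebra is denoted by $\varphi$.
\item A \emph{tower} is a sequence of ring maps $R_0\xr{t_0}R_1\xr{t_1}\cdots$. Quotients and fiber products of towers are formed level by level.
\end{itemize}

\section{Torsion in preperfectoid towers}

In this section we recall the axioms and prove the two facts on torsion that we need. Given a tower $\bR=\{R_i,t_i\}_{i\geq0}$ and a principal ideal $I_0\subset R_0$, put $\ol{R_i}\coloneqq R_i/I_0R_i$, and let $\ol{t_i}\colon\ol{R_i}\to\ol{R_{i+1}}$ be the induced map. Let $T_i\subset R_i$ be the ideal of elements killed by a power of $I_0$, and $\ol{T_i}$ its image in $\ol{R_i}$.

\begin{definition}[{\cite[Definitions 3.4 and 3.21]{INS25}, \cite[\S2]{Ha26a}}]
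\label{def:tower}
We call $\bR$ a \emph{perfectoid tower arising from $(R,I_0)$} if there is a principal ideal $I_1\subset R_1$ such that the following hold for all $i\geq0$.
\begin{itemize}
\item[\textbf{(a)}] $R_0=R$ and $p\in I_0$.
\item[\textbf{(b)}] $\ol{t_i}$ is injective.
\item[\textbf{(c)}] There is a ring map $F_i\colon\ol{R_{i+1}}\to\ol{R_i}$, the \emph{Frobenius projection}, with $\ol{t_i}\circ F_i=\varphi$.
\item[\textbf{(d)}] $F_i$ is surjective.
\item[\textbf{(e)}] $I_0R_i$ lies in the Jacobson radical of $R_i$.
\item[\textbf{(f)}] $I_1^p=I_0R_1$ and $\Ker(F_i)=I_1\ol{R_{i+1}}$.
\item[\textbf{(g)}] $I_0T_i=0$, and there is a bijection $T_{i+1}\to T_i$ compatible with $F_i$ under the natural maps $T_{i+1}\to\ol{R_{i+1}}$ and $T_i\to\ol{R_i}$.
\end{itemize}
If \textbf{(e)} is not required, we call $\bR$ a \emph{preperfectoid tower}.
\end{definition}

By \textbf{(b)}, the map $F_i$ is unique, and we may cancel $\ol{t_i}$ in $\ol{t_i}\circ F_i\circ\ol{t_i}=\varphi\circ\ol{t_i}=\ol{t_i}\circ\varphi$. Hence
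\begin{equation}
\label{eq:Ft}
\ol{t_i}\circ F_i=\varphi\quad\text{and}\quad F_i\circ\ol{t_i}=\varphi.
\end{equation}

The \emph{Frobenius tower} of an $\F_p$-algebra $A$ is $A\xr{\varphi}A\xr{\varphi}\cdots$. A tower is \emph{perfect} if it is isomorphic to the Frobenius tower of a reduced $\F_p$-algebra $A$. Such a tower is a perfectoid tower arising from $(A,0)$: take $I_1=0$ and $F_i=\mathrm{id}_A$.

\begin{definition}[{\cite[Definitions 3.29 and 3.34]{INS25}}]
\label{def:tilt}
The \emph{tilt} $\bR^\flat$ of a preperfectoid tower $\bR$ consists of the rings
\[
R_i^{s.\flat}\coloneqq\varprojlim\bigl(\cdots\xr{F_{i+1}}\ol{R_{i+1}}\xr{F_i}\ol{R_i}\bigr)
\]
and the transition maps $(x_m)_{m\geq0}\mapsto(\ol{t_{i+m}}(x_m))_{m\geq0}$. The projections $(x_m)\mapsto x_0$ form a morphism $\bR^\flat\to\{\ol{R_i}\}_{i\geq 0}$, through which $\bR^\flat$ maps to every quotient of $\{\ol{R_i}\}_{i\geq0}$.
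\end{definition}

For the rest of this section, $\bR$ is a preperfectoid tower. We fix a generator $g$ of $I_1$, and also write $g$ for its images in $R_i$ and $\ol{R_i}$ for $i\geq1$. Note that $g^p=0$ in these $\ol{R_i}$.

\begin{lemma}
\label{lem:nil}
For every $i\geq0$, the map $F_i$ restricts to a bijection $\ol{T_{i+1}}\to\ol{T_i}$, and
\[
\ol{T_i}\cap\nil(\ol{R_i})=0,\qquad T_i\cap\sqrt{I_0R_i}=0.
\]
\end{lemma}

\begin{proof}
Let $f$ generate $I_0$. If $fy\in T_i$, then $y\in T_i$, so $fy=0$ by \textbf{(g)}. Thus $T_i\to\ol{T_i}$ is bijective, and the first assertion follows from \textbf{(g)}. By \eqref{eq:Ft}, the $p$-th power map on $\ol{T_i}$ is the composite of the injections $\ol{t_i}\colon\ol{T_i}\to\ol{T_{i+1}}$ and $F_i\colon\ol{T_{i+1}}\to\ol{T_i}$. So $\ol{T_i}$ has no non-zero nilpotent element. This is the first equality, and the second follows because $T_i\to\ol{T_i}$ is injective.
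\end{proof}

The next proposition takes the place of the passage to the tilt.

\begin{proposition}
\label{prop:key}
Let $i\geq0$.
\begin{enumerate}
\item For $x\in\ol{R_{i+1}}$, we have $F_i(x)\in\ol{T_i}$ if and only if $g^{p-1}x=0$.
\item For $a\in\ol{R_i}$, we have $a\in\ol{T_i}$ if and only if $\ol{t_i}(a)\in\ol{T_{i+1}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{lem:nil} and \textbf{(f)},
\begin{equation}
\label{eq:preimage}
F_i^{-1}(\ol{T_i})=\ol{T_{i+1}}+g\ol{R_{i+1}}.
\end{equation}
This ideal is killed by $g^{p-1}$, because $g^p=0$ and $g\ol{T_{i+1}}\subset\ol{T_{i+1}}\cap\nil(\ol{R_{i+1}})=0$. Conversely, suppose that $g^{p-1}x=0$, and lift $x$ to $y\in R_{i+1}$. Since $I_0R_{i+1}=g^pR_{i+1}$, we have $g^{p-1}y=g^pz$ for some $z\in R_{i+1}$. Then $y-gz$ is killed by $g^{p-1}$, hence by $I_0$. So $x$ belongs to \eqref{eq:preimage}.

(2) Write $a=F_i(x)$ using \textbf{(d)}. By \eqref{eq:Ft}, $\ol{t_i}(a)=x^p=F_{i+1}(\ol{t_{i+1}}(x))$. Applying (1) for $i$ and for $i+1$, and \textbf{(b)} in between, we get
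\[
a\in\ol{T_i}\iff g^{p-1}x=0\iff g^{p-1}\,\ol{t_{i+1}}(x)=0\iff\ol{t_i}(a)\in\ol{T_{i+1}}.\qedhere
\]
\end{proof}

\section{Decompositions of perfectoid towers}

In this section we prove the decomposition theorem (Theorem \ref{thm:main}), and then show that the base $\bC$ cannot in general be replaced by $\bC_\red$ (Example \ref{ex:counter}).

\subsection{The decomposition theorem}

We keep the notation \eqref{eq:towers} and \eqref{eq:alpha}.

\begin{theorem}
\label{thm:main}
Let $\bR$ be a preperfectoid (resp.\ perfectoid) tower arising from $(R,I_0)$.
\begin{enumerate}
\item $\wt{\bR}$ is an $I_0$-torsion free preperfectoid (resp.\ perfectoid) tower arising from $(\wt{R_0},I_0\wt{R_0})$.
\item $\bB$ and $\bC$ are isomorphic to the Frobenius towers of $B_0$ and $C_0$. In particular, $\bB=(\bR/I_0\bR)_\red$ and $\bC_\red=(\wt{\bR}/I_0\wt{\bR})_\red$ are perfect towers.
\item The canonical maps $\bR\to\wt{\bR}\times_{\bC}\bB$ and $\bR^\flat\to(\wt{\bR})^\flat\times_{\bC}\bB$ are isomorphisms.
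\item At every level, $\alpha$ and $\alpha^\flat$ are injective, with additive cokernel isomorphic to $\nil(C_0)$. Hence each of them is an isomorphism if and only if $C_0$ is reduced. Both always induce isomorphisms on inductive limits.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $\wt{R_i}/I_0\wt{R_i}=\ol{R_i}/\ol{T_i}$, so \textbf{(b)} is Proposition \ref{prop:key}~(2). By \eqref{eq:preimage}, $F_i$ induces a surjection $\ol{R_{i+1}}/\ol{T_{i+1}}\to\ol{R_i}/\ol{T_i}$ whose kernel is generated by $g$. This gives \textbf{(c)}, \textbf{(d)} and \textbf{(f)}, with the ideal $I_1\wt{R_1}$. Conditions \textbf{(a)} and \textbf{(e)} pass to quotients, and \textbf{(g)} holds because $\wt{R_i}$ has no $I_0$-torsion.

(2) Since $F_i$ is surjective with nilpotent kernel, it induces an isomorphism $B_{i+1}\to B_i$. Since $F_i(\ol{T_{i+1}})=\ol{T_i}$, it then induces an isomorphism $C_{i+1}\to C_i$. Use these to identify every $B_i$ with $B_0$ and every $C_i$ with $C_0$. The relation $F_i\circ\ol{t_i}=\varphi$ says that all transition maps become $\varphi$.

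(3) If $\mathfrak{a},\mathfrak{b}$ are ideals of a ring $A$ with $\mathfrak{a}\cap\mathfrak{b}=0$, then $A\cong A/\mathfrak{a}\times_{A/(\mathfrak{a}+\mathfrak{b})}A/\mathfrak{b}$. The two equalities of Lemma \ref{lem:nil} therefore give
\begin{equation}
\label{eq:levelwise}
R_i\xr{\cong}\wt{R_i}\times_{C_i}B_i,\qquad
\ol{R_i}\xr{\cong}(\wt{R_i}/I_0\wt{R_i})\times_{C_i}B_i.
\end{equation}
The first is the assertion for $\bR$. The second is compatible with the maps induced by the Frobenius projections, and projective limits commute with fiber products. Hence
\[
R_i^{s.\flat}\xr{\cong}(\wt{R_i})^{s.\flat}\times_{\varprojlim_mC_{i+m}}\varprojlim_mB_{i+m}.
\]
By the proof of (2), the two limits are taken along isomorphisms, so they project isomorphically onto $C_i$ and $B_i$. This is the assertion for $\bR^\flat$.

(4) Let $P_i$ be $\wt{R_i}$ or $(\wt{R_i})^{s.\flat}$. Sending $(a,b)$ to the difference of the images of $a$ and $b$ in $C_i$ gives an exact sequence of abelian groups
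\[
0\to P_i\times_{C_i}B_i\to P_i\times_{(C_i)_\red}B_i\to\nil(C_i)\to0,
\]
compatible with the transition maps. For exactness on the right, take $a=0$ and use that $B_i\to C_i$ is surjective. By (3), the first map is the $i$-th component of $\alpha$ or $\alpha^\flat$. By (2), the cokernels form the system $\nil(C_0)\xr{\varphi}\nil(C_0)\xr{\varphi}\cdots$, whose inductive limit is zero.
\end{proof}

\begin{remark}
The ring $C_0$ is reduced, so that \cite[Theorem 3.1]{Ha26a} holds as stated, in each of the following cases.
\begin{enumerate}
\item $\wt{R_0}/I_0\wt{R_0}$ is reduced. Indeed, $C_0$ is the quotient of this ring by a nil ideal.
\item $\ol{t_0}$ is bijective, as for the constant tower of a perfectoid ring (cf.\ Proposition \ref{prop:ring}). Indeed, $C_0\to C_1$ is then bijective by Proposition \ref{prop:key}~(2), so $\varphi$ is bijective on $C_0$ by Theorem \ref{thm:main}~(2).
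\end{enumerate}
\end{remark}

\subsection{A counterexample to the decomposition over the reduced base}

We glue a tower of discrete valuation rings to a perfect tower along a non-reduced ring.

\begin{example}
\label{ex:counter}
Choose $\pi_i\in\ol{\Q_p}$ with $\pi_0^2=p$ and $\pi_{i+1}^p=\pi_i$, and put
\[
V_i\coloneqq\Z_p[\pi_i],\qquad B\coloneqq\F_p[[x]],\qquad C\coloneqq B/(x^2).
\]
The minimal polynomial of $\pi_i$ is $X^{2p^i}-p$, so $\pi_i\mapsto x$ identifies $V_i/pV_i$ with $B/(x^{2p^i})$. In particular $V_i$ surjects onto $C$. Modulo $p$, the inclusion $V_i\subset V_{i+1}$ becomes the map $B/(x^{2p^i})\to B/(x^{2p^{i+1}})$, $a\mapsto a^p$. We can therefore define a tower $\bR$ by
\[
R_i\coloneqq V_i\times_CB,\qquad t_i(a,b)\coloneqq(a,b^p).
\]
Then $R_0\cong\Z_p[[x]]/(p(x^2-p))$, the tower $\bR$ is a perfectoid tower arising from $(R_0,(p))$, and neither $\alpha$ nor $\alpha^\flat$ is surjective at any level.
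\end{example}

\begin{proof}
The rings $V_0$, $B$ and $C$ are the quotients of $\Z_p[[x]]$ by $(x^2-p)$, by $(p)$ and by their sum. So $R_0$ is the quotient by $(x^2-p)\cap(p)=(p(x^2-p))$.

Both projections $R_i\to V_i$ and $R_i\to B$ are surjective. Hence $pR_i=pV_i\times0$, and
\[
\ol{R_i}=B/(x^{2p^i})\times_CB,\qquad\ol{t_i}(a,b)=(a^p,b^p).
\]
We verify the conditions of Definition \ref{def:tower}, of which \textbf{(a)} is clear.

\textbf{(b)} The ring $B$ is a domain, and $x^{2p^{i+1}}\mid a^p$ implies $x^{2p^i}\mid a$ in $B$.

\textbf{(c)}, \textbf{(d)} Let $F_i\colon\ol{R_{i+1}}\to\ol{R_i}$ be $(a,b)\mapsto(a\bmod x^{2p^i},\,b)$. It is a surjective ring map, and $\ol{t_i}\circ F_i=\varphi$.

\textbf{(e)} The set $1+pR_i=(1+pV_i)\times\{1\}$ is a multiplicative group.

\textbf{(f)} Put $g\coloneqq(\pi_1^2,0)\in R_1$ and $I_1\coloneqq gR_1$. Then $g^p=(p,0)=p$. The image of $g$ in $\ol{R_{i+1}}$ is $(x^{2p^i},0)$, which generates $\Ker(F_i)$.

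\textbf{(g)} For every $i$ we have $T_i=0\times x^2B$. This ideal is killed by $p$, and the identity map of $0\times x^2B$ is compatible with $F_i$.

Thus $\bR$ is a perfectoid tower. We have $\wt{R_i}=V_i$, $(\ol{R_i})_\red=B$ and $(\wt{R_i}/p\wt{R_i})_\red=\F_p$. The description of $F_i$ also gives $R_i^{s.\flat}=B\times_CB$ and $(\wt{R_i})^{s.\flat}=B$. So the $i$-th components of $\alpha$ and $\alpha^\flat$ are the inclusions
\[
V_i\times_CB\subset V_i\times_{\F_p}B,\qquad B\times_CB\subset B\times_{\F_p}B.
\]
In both cases $(0,x)$ belongs to the right-hand side but not to the left-hand side.
\end{proof}

\begin{remark}
No other choice of $p$-torsion free or perfect towers exhibits this $\bR$ as a fiber product. Suppose that $R_0=P\times_QP'$, where each of $P,P',Q$ is $p$-torsion free or a reduced $\F_p$-algebra. As $T_0\neq0$ and $pR_0\neq0$, we may assume that $P$ is $p$-torsion free and $pP'=0$. Then $pQ=0$, so $Q$ is reduced (possibly zero). Let $(u,u')\in P\times_QP'$ correspond to $z=(\pi_0,x)$. Since $z^2-p$ is $p$-torsion, $u^2=p$, and so $u$ and $u'$ map to $0$ in $Q$. Thus $(0,u')$ defines an element $w\in T_0$ with $w^2=z^2-p$. In $V_0\times_CB$ this says that $(0,x^2)$ is the square of an element of $0\times x^2B$, which is impossible.
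\end{remark}

\begin{remark}
The step of \cite{Ha26a} that fails is Lemma 3.5 there, which deduces that $\alpha$ is bijective from $T_i\cap\sqrt{I_0R_i}=0$. This equality gives injectivity, whereas surjectivity requires $T_i+\sqrt{I_0R_i}$ to be a radical ideal.

Two consequences of the decomposition are unaffected. First, the proof that separated perfectoid towers are reduced \cite[Corollary 3.12]{Ha26a} needs from it only Theorem \ref{thm:main} (1), (2) and the injectivity of $\alpha$. Second, the variants
\[
R_i\cong\wt{R_i}\times_{\wt{R_i}/I_0\wt{R_i}}\ol{R_i},\qquad
R_i^{s.\flat}\cong(\wt{R_i})^{s.\flat}\times_{\wt{R_i}/I_0\wt{R_i}}\ol{R_i},
\]
which appear in \cite[\S4]{Ha26a} and \cite[Remark 2.16]{Ha26c}, always hold. To see this, substitute the second isomorphism of \eqref{eq:levelwise} for $\ol{R_i}$ and apply Theorem \ref{thm:main}~(3). The tilting correspondences of \cite[\S4]{Ha26a} themselves are not treated here.
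\end{remark}

\end{document}
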